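\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\ite}{\par\smallskip\noindent$\bullet$~}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\cost}{cost}

\title[Embedding-activities via cheapest spanning trees]
{A short proof of Bernardi's formula for the Tutte polynomial
via cheapest spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bernardi's theorem that the Tutte polynomial counts
the spanning trees of an embedded graph by \emph{embedding-activities}. Given a
subgraph $S$, we walk around a spanning tree $T$ and pay $2^i$ if the edge met
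at step $i$ belongs to exactly one of $S$ and $T$. There is a single cheapest
tree, and it is the only tree that differs from $S$ in active edges alone.
Grouping the subgraphs by their cheapest tree turns the definition of the Tutte
polynomial into Bernardi's formula. No edge is ever deleted from the map or
contracted.
\end{abstract}

\maketitle

\section{Introduction}

In 2006, Bernardi found a spanning tree expansion of the Tutte polynomial in
which an embedding of the graph takes the place of Tutte's linear order on the
edges \cite{Bernardi,Tutte}. Each spanning tree orders the edges in its own way,
by their first appearance in a walk around that tree, and its activities are
computed in that order (see Theorem~\ref{thm:main}). The original proof is an
induction on embedded graphs. It follows the walks and the activities through
deletion and contraction, treats ordinary edges, isthmuses and loops separately,
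and moves the root when the root edge disappears.

Here we deduce the formula directly from the definition of the Tutte polynomial
as a sum over subgraphs. Each subgraph assigns an integer \emph{cost} to every
spanning tree, and the terms having a given cheapest tree add up to the monomial
of that tree. The graph, the embedding and the root stay fixed throughout. The
argument needs no deletion--contraction recurrence and no earlier theorem on
activities.

Other approaches to embedding-activities are known, and we borrow from them.
Bernardi showed in \cite{Bernardi2} that these activities partition the
subgraphs into intervals, as Tutte's activities do by a theorem of Crapo
\cite{Crapo}. Our final summation is the usual one for such a partition, and the
alternation property in Lemma~\ref{lem:tour} is also in \cite{Bernardi2}. The
closest earlier proof is that of Courtiel \cite{Courtiel}. He attaches an
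activity to any \emph{decision tree} through a deletion--contraction algorithm
(see also \cite{GM,Backman}), proves that it yields the Tutte polynomial,
characterizes it by edge orders, and recognizes Bernardi's activity as an
instance by passing to the mirror embedding. Reading the walks backwards, as we
do, is a form of this last idea. Comparing two trees at the point where their
walks separate is a device used for hypergraphs by K\'alm\'an and
T\'othm\'er\'esz \cite{KT,Toth}, and P\'ah\'an and T\'othm\'er\'esz \cite{PT}
have recently used it to define embedding-activities of quasi-trees. Finally,
obtaining an interval partition by minimizing a symmetric difference is an idea
of Dawson \cite{Dawson}, who worked with one fixed order. Our contribution is to
make Dawson's minimization work for orders that vary with the tree, by weighting
the \emph{steps of the walk} instead of the edges. One comparison of binary
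numbers then replaces both the induction on maps and the theory of decision
trees.

Section~\ref{sec:graphs} fixes the vocabulary. Section~\ref{sec:tutte} defines
the Tutte polynomial and describes Dawson's construction. Section~\ref{sec:main}
contains the statement of the theorem and its complete proof, and
Section~\ref{sec:remarks} adds two comments.

\section{Graphs and their embeddings}\label{sec:graphs}

\head{Graphs.}
Throughout, $G=(V,E)$ is a finite connected graph with at least one edge,
possibly with loops and parallel edges. A \emph{subgraph} is a set
$S\subseteq E$, regarded as a graph on the whole vertex set $V$, and $c(S)$ is
its number of components. The symbol $\sd$ stands for symmetric difference.

\head{Embeddings.}
Cut each edge into two \emph{half-edges}. Let $H$ be the set of half-edges, let
$n=|H|$, and let $\alpha$ be the involution that swaps the two halves of each
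edge. A \emph{rooted embedding} of $G$ consists of a \emph{root} $h_0\in H$ and
a permutation $\sigma$ of $H$ having one cycle for each vertex, made of the
half-edges at that vertex. There is no condition on the genus. We fix a rooted
embedding once and for all.

\head{Spanning trees.}
Given a spanning tree $T$, we call its edges and their halves \emph{internal},
and the others \emph{external}. An internal edge $e$ and an external edge $f$
are \emph{partners} of each other if $T\sd\{e,f\}$ is a spanning tree. This
means that $f$ joins the two components of $T-e$, or equivalently that $e$ lies
on the path of $T$ between the endpoints of $f$. An external (resp.\ internal)
edge together with its partners forms its \emph{fundamental cycle} (resp.\
\emph{cocycle}). We shall use the familiar exchange property: for any spanning
tree $T'$,
\begin{equation}\label{eq:exchange}
\text{every edge $e\in T\sd T'$ has a partner (relative to $T$) in $T\sd T'$.}
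\end{equation}
Indeed, if $e\in T\setminus T'$, some edge of the connected graph $T'$ joins the
two components of $T-e$. If $e\in T'\setminus T$, the acyclic graph $T'$ misses
some edge of the fundamental cycle of $e$.

\section{The Tutte polynomial}\label{sec:tutte}

\begin{Def}
The \emph{Tutte polynomial} of the connected graph $G$ is
\begin{equation}\label{eq:def}
T_G(x,y)=\sum_{S\subseteq E}(x-1)^{c(S)-1}(y-1)^{c(S)+|S|-|V|}.
\end{equation}
\end{Def}

The following classical facts motivate our proof but are not used in it. Number
the edges $0,1,\dots,|E|-1$, and call an edge \emph{active} for a spanning tree
if it is smaller than all its partners. Tutte \cite{Tutte} proved that $T_G$
enumerates the spanning trees with a weight $x$ for each internal active edge
and $y$ for each external one. Crapo \cite{Crapo} showed that for each subgraph
$S$ there is exactly one spanning tree $T$ such that all edges of $S\sd T$ are
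active. Dawson \cite{Dawson} identified this tree as the one for which $S\sd T$
is colexicographically least, that is, for which $\sum_{e\in S\sd T}2^e$ is
least (see \cite{LV} for an account).

\section{The expansion by embedding-activities}\label{sec:main}

The \emph{motion function} of a spanning tree $T$ is the map $t:H\to H$ given by
\[
t(h)=\begin{cases}
\sigma(h)&\text{for $h$ external,}\\
\sigma\alpha(h)&\text{for $h$ internal.}
\end{cases}
\]
It is a permutation, being the product of $\sigma$ and the involution that swaps
the halves of the internal edges only. We need two of its properties. Both are
due to Bernardi \cite{Bernardi,Bernardi2}, and we prove them together by a
parity argument.

\begin{lemma}\label{lem:tour}
The permutation $t$ has a single cycle. Along this cycle, the half-edges of any
two partners alternate.
\end{lemma}

\begin{proof}
Let $e$ be an internal edge, and call the two components of $T-e$ its
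\emph{sides}. The step from $h$ to $t(h)$ stays at the same vertex if $h$ is
external, and runs along the edge of $h$ if $h$ is internal. So it changes side
exactly when $h$ is a half of $e$.

\ite\emph{There is a single cycle.}
A cycle $C$ of $t$ changes side an even number of times, so it contains both
halves of $e$ or neither. This holds for every internal edge $e$. Hence, if
$h\in C$ is internal, then $C$ contains $\alpha(h)$ and
$t(\alpha(h))=\sigma(h)$. If $h\in C$ is external, then $C$ contains
$t(h)=\sigma(h)$. Thus $C$ is closed under turning around vertices and under
moving along edges of $T$. As $T$ connects all the vertices, $C=H$.

\ite\emph{Partners alternate.}
If $f$ is a partner of $e$, its two halves lie on opposite sides. Going from one
to the other along the cycle, we change side an odd number of times, so we meet
exactly one half of $e$.
\end{proof}

Put $h_i=t^i(h_0)$, so that $h_n=h_0$, and let $e_i$ be the edge containing
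$h_i$. The \emph{tour} of $T$ is the word $e_0e_1\cdots e_{n-1}$. By
Lemma~\ref{lem:tour}, every edge occurs twice in the tour, and two partners
$e,f$ occur in the pattern $efef$ or $fefe$.

\begin{Def}
An edge is \emph{embedding-active} for $T$ if, among the edges of its
fundamental cycle or cocycle, it is the first to appear in the tour of $T$. We
write $\mI(T)$ and $\mE(T)$ for the numbers of internal and of external
embedding-active edges.
\end{Def}

From here on, \emph{active} means embedding-active. Thus an edge $e$ is inactive
if and only if it forms the pattern $fefe$ with some partner $f$.

\begin{thm}[Bernardi]\label{thm:main}
For every connected graph $G$ with at least one edge and every rooted embedding
of $G$,
\[
T_G(x,y)=\sum_{T\text{ spanning tree}}x^{\mI(T)}y^{\mE(T)}.
\]
\end{thm}

To prove the theorem, fix a subgraph $S$, and define the \emph{cost} of a
spanning tree $T$ with tour $e_0\cdots e_{n-1}$ by
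\[
\cost_S(T)=\sum_{i\,:\;e_i\in S\sd T}2^i .
\]

\begin{lemma}\label{lem:compare}
Let $T\neq T'$ be spanning trees, and let $e$ be the last letter of the tour of
$T$ that belongs to $T\sd T'$. Then $\cost_S(T')<\cost_S(T)$ if $e\in S\sd T$,
and $\cost_S(T')>\cost_S(T)$ otherwise.
\end{lemma}

\begin{proof}
Let $k$ be the position of that letter, and let primes refer to $T'$. We read
the two tours backwards. By the definition of $t$, the edge $e_i$ is the one
containing $\sigma^{-1}(h_{i+1})$, and $h_i$ is $\sigma^{-1}(h_{i+1})$ or
$\alpha\sigma^{-1}(h_{i+1})$ according as $e_i$ is external or internal. Hence
$h_{i+1}=h'_{i+1}$ implies $e_i=e'_i$, and it also implies $h_i=h'_i$ when
$e_i\notin T\sd T'$. Starting from $h_n=h'_n=h_0$, we get $e_i=e'_i$ for all
$i\geq k$.

The two costs therefore have the same binary digits in the positions $i>k$. They
differ in position $k$, because $e$ lies in exactly one of $S\sd T$ and
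$S\sd T'$. This digit decides the comparison.
\end{proof}

In particular, distinct trees have distinct costs, so $S$ has a unique
\emph{cheapest} tree.

\begin{prop}\label{prop:cheapest}
A spanning tree $T$ is the cheapest tree of $S$ if and only if every edge of
$S\sd T$ is active for $T$.
\end{prop}

\begin{proof}
Partners, patterns and activity all refer to $T$.

\ite\emph{An inactive edge $e\in S\sd T$ gives a cheaper tree.}
Choose a partner $f$ of $e$ with the pattern $fefe$. The last of these four
letters is $e$, so the tree $T\sd\{e,f\}$ is cheaper than $T$ by
Lemma~\ref{lem:compare}.

\ite\emph{A cheaper tree $T'$ gives an inactive edge in $S\sd T$.}
Let $e$ be the last letter of the tour of $T$ that belongs to $T\sd T'$. By
Lemma~\ref{lem:compare} we have $e\in S\sd T$, and by \eqref{eq:exchange} the
edge $e$ has a partner $f\in T\sd T'$. Since $e$ comes last, their pattern is
$fefe$, so $e$ is inactive.
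\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We group the terms of \eqref{eq:def} by cheapest tree. Fix a spanning tree $T$.
By Proposition~\ref{prop:cheapest}, the subgraphs whose cheapest tree is $T$ are
the sets $S=(T\setminus A)\cup B$, where $A$ is any set of internal active edges
and $B$ is any set of external active edges.

Two partners cannot both be active. So the path of $T$ between the endpoints of
an edge of $B$ avoids $A$, and adding $B$ to the forest $T\setminus A$ merges no
components. Hence $c(S)-1=|A|$. Since $|S|=|V|-1-|A|+|B|$, we also have
$c(S)+|S|-|V|=|B|$. The terms attached to $T$ therefore add up to
\[
\sum_{A,B}(x-1)^{|A|}(y-1)^{|B|}=x^{\mI(T)}y^{\mE(T)}.\qedhere
\]
\end{proof}

\head{Example.}
Take the triangle with edges $a=uv$, $b=vw$, $c=wu$, rooted at the half of $a$
incident to $u$. The table lists the tour and the active edges of each spanning
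tree, followed by its cost for each of the eight subgraphs. The least cost in
each column is in bold.
\[
\begin{array}{c|c|c|cccc|cc|cc}
T&\text{tour}&\text{active}&\emptyset&a&b&ab&c&ac&bc&abc\\ \hline
ab&abcbac&a,b&\mathbf{27}&\mathbf{10}&\mathbf{17}&\mathbf{0}&63&46&53&36\\
ac&abacbc&a&45&40&63&58&\mathbf{5}&\mathbf{0}&23&18\\
bc&acbabc&a&54&63&34&43&20&29&\mathbf{0}&\mathbf{9}
\end{array}
\]
The three groups of subgraphs contribute $x^2$, $x$ and $y$ to \eqref{eq:def}.

\section{Concluding remarks}\label{sec:remarks}

Proposition~\ref{prop:cheapest} contains the partition theorem of
\cite{Bernardi2}: the intervals obtained from the spanning trees by removing
internal active edges and adding external active edges are disjoint and cover
all subgraphs. Neither property needs a separate argument here, since the
intervals are the fibres of the map sending a subgraph to its cheapest tree.

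Activity is defined by first appearances, yet the cost gives the most weight to
the end of the tour. This direction matters. With the weights reversed, the
cheapest tree of the empty subgraph in the example would be $bc$, both of whose
edges are inactive. Alternation is what reconciles the two directions: of two
partners, the one that appears first is never the one that appears last.

\end{document}
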